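\documentclass[12pt,a4paper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\vare}{\varepsilon}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\WBP}{\operatorname{WBP}}
\newcommand{\CZ}{\operatorname{CZ}_{\alpha}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}

\title{A short proof of the bilinear representation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Li, Martikainen, Ou and Vuorinen that a bilinear singular integral satisfying the $T1$ conditions is an average of cancellative dyadic shifts and paraproducts. Testing the operator against one Haar function produces a molecule on $\R^{2n}$. The integral of this molecule is the coefficient of the paraproduct, and the Haar coefficients of its atoms are the coefficients of the shifts.
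\end{abstract}

\maketitle

\section{Introduction}
This note derives the dyadic representation of bilinear Calder\'on--Zygmund operators from the classical decomposition of a molecule into atoms. Dyadic representations go back to Petermichl \cite{Pe} for the Hilbert transform and to Hyt\"onen \cite{Hy} for general linear operators. The bilinear theorem is due to Li, Martikainen, Ou and Vuorinen \cite{LMOV}, who used it to obtain a sparse $T1$ theorem.

The proof in \cite{LMOV} uses the good cubes of Nazarov--Treil--Volberg \cite{NTV}. It sorts triples of cubes of different sizes into separated, diagonal and nested ones, and finds common ancestors and coefficient bounds for each class. The shortest earlier proof that we know is that of Airta--Martikainen--Vuorinen \cite{AMV}, which builds on Figiel \cite{Fi} and Grau de la Herr\'an--Hyt\"onen \cite{GH}; see \cite{Li} for a recent account of the bilinear case. That proof works with cubes of equal size and has two stages. First, three main terms and four remainder terms are represented using \emph{modified shifts} in addition to the usual model operators. Then each modified shift is expanded and regrouped into standard shifts.

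We reach the standard shifts in one stage. Fix a Haar function $h_L$. Once $f$ and $g$ have been averaged at the scale of $L$, the pairing $\langle T(f,g),h_L\rangle$ is the integral of $f(y)g(z)$ against a function $\Phi_L(y,z)$ that is bounded and decays away from $L\times L$. Extracting the paraproduct means moving the mass of $\Phi_L$ to $L\times L$. In \cite{AMV} the mass of each annulus is moved there in a single step. The resulting pieces are too large on $L\times L$ to be parts of shifts, and this is the origin of the modified shifts. We instead move the mass inwards one scale at a time, spreading it evenly at each scale. The increments are then $L^\infty$ atoms, and the trivial bound for the Haar coefficients of an atom is exactly the normalisation of a shift. No modified shifts or remainder terms occur, and all shift coefficients are estimated by one inequality.

The individual tools are known. The telescoping over scales goes back to \cite{Fi, BCR}, and versions of it are used in \cite{LMOV, AMV}. The averaging Lemma \ref{lem:good} is from \cite{GH}. The decomposition of molecules is that of Coifman--Weiss \cite{CW} and Taibleson--Weiss \cite{TW}. Images of smooth bumps under singular integrals also underlie the wavelet representation of \cite{DGW}, whose model operators are not dyadic, and the one-sided linear representation of \cite{WX}. Our contribution is to perform the atomic decomposition before the random grid is used, so that the shifts can be read off directly.

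We turn to the statement, in the setting of \cite{LMOV}. Let $0<\alpha\le1$. A \emph{standard bilinear kernel} is a complex function $K(x,y,z)$, defined for $x,y,z\in\R^n$ not all equal, such that
$$
|K(x,y,z)|\le \frac{C_K}{(|x-y|+|x-z|)^{2n}},
$$
and such that moving any one of the three variables by a distance $t\le\frac12\max(|x-y|,|x-z|)$ changes $K(x,y,z)$ by at most
$$
\frac{C_K\,t^\alpha}{(|x-y|+|x-z|)^{2n+\alpha}}.
$$
The least such $C_K$ is $\|K\|_{\CZ}$. Let $\mathcal A$ be the class of smooth $\varphi\colon[0,\infty)\to[0,1]$ with $\varphi=0$ on $[0,1/2]$, $\varphi=1$ on $[1,\infty)$ and $|\varphi'|\le10$. For $\vare>0$ and $\varphi\in\mathcal A$ the sharp and smooth truncations are
\begin{align*}
T_\vare(f,g)(x)&=\iint_{\max(|x-y|,|x-z|)>\vare}K(x,y,z)f(y)g(z)\,dy\,dz,\\
T_\vare^\varphi(f,g)(x)&=\iint K(x,y,z)\,\varphi\Big(\frac{|x-y|+|x-z|}{\vare}\Big)f(y)g(z)\,dy\,dz.
\end{align*}
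For any bilinear operator $T$ we set $T^{0*}=T$ and define the adjoints by
$$
\langle T(f,g),h\rangle=\langle T^{1*}(h,g),f\rangle=\langle T^{2*}(f,h),g\rangle.
$$
The remaining notions in the theorem are defined in Sections \ref{sec:def} and \ref{sec:shifts}.

\begin{thm}\label{thm:main}
Let $K$ be a standard bilinear kernel, $\vare>0$ and $\varphi\in\mathcal A$. Suppose that $A,B_0,B_1,B_2\in(0,\infty)$ satisfy
$$
\|K\|_{\CZ}+\|T_\vare\|_{\WBP}\le A,\qquad
\|K\|_{\CZ}+\|T_\vare^{m*}(1,1)\|_{\BMO}\le B_m.
$$
Then every grid $\calD^\omega$ carries cancellative shifts $S^{i,i,k}_{m,\omega}$ and paraproducts $\Pi_{m,\omega}$, $m=0,1,2$, such that for all bounded and compactly supported $f,g,h$ we have
\begin{align*}
\langle T_\vare^\varphi(f,g),h\rangle
={}&CA\,\E_\omega\sum_{k=0}^\infty\sum_{i=0}^k2^{-\alpha k}\langle U^{i,k}_\omega(f,g),h\rangle\\
&+C\sum_{m=0}^2B_m\,\E_\omega\langle\Pi_{m,\omega}^{m*}(f,g),h\rangle.
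\end{align*}
Here $U^{i,k}_\omega=\sum_{m=0}^2(S^{i,i,k}_{m,\omega})^{m*}$ and $C=C(n,\alpha)$, and the series and expectations converge absolutely.
\end{thm}

This contains Theorem 1.1 of \cite{LMOV}. To obtain that statement, define $A$ and $B_m$ using the suprema of the testing constants over all truncation parameters, and absorb a factor $2^{-\alpha k/2}$ into the shifts. The shifts $S^{i,i+1,k}$ allowed there are not needed, and the testing conditions are used for only one truncation parameter. The improved decay $2^{-\alpha k}$ is already present in \cite{GH, AMV}. Those papers also treat Dini-type kernels, for which modified shifts give better estimates; we make no claim about that setting.

Beyond basic measure theory, the proof quotes only the John--Nirenberg inequality and the dyadic Carleson embedding theorem.

\subsection*{Additional notation}
Distances are taken in the $\ell^\infty$ norm, as in \cite{LMOV}. Constants implicit in $\lesssim$ and $\sim$ depend only on $n$ and $\alpha$. Cubes are half-open and parallel to the axes. A cube $L$ has side length $\ell(L)$ and centre $x_L$, and $\lambda L$ is its concentric dilate. We write $\langle f,g\rangle=\int fg$, $\langle f\rangle_L=|L|^{-1}\int_Lf$ and $(f\otimes g)(y,z)=f(y)g(z)$. In a dyadic grid $\calD$, the cubes of side length $2^{-j}$ form $\calD_j$, and $L^{(k)}$ is the ancestor of $L$ with side length $2^k\ell(L)$.

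\section{Basic definitions}\label{sec:def}
\subsection{Martingales, Haar functions and random grids}
For an interval $I$ with left and right halves $I_l$ and $I_r$, put $h_I^0=|I|^{-1/2}1_I$ and $h_I^1=|I|^{-1/2}(1_{I_l}-1_{I_r})$. Tensor products give the Haar functions $h_I^\eta$, $\eta\in\{0,1\}^n$, of a cube $I\subset\R^n$. The symbol $h_I$ stands for a cancellative one, that is, $\eta\ne0$. As in \cite{LMOV}, a sum over cubes includes the finite sum over the signatures $\eta$, and coefficients may depend on the signatures. With this convention,
$$
E_jf:=\sum_{L\in\calD_j}\langle f\rangle_L1_L,\qquad
D_jf:=E_{j+1}f-E_jf=\sum_{L\in\calD_j}\langle f,h_L\rangle h_L.
$$

Let $\omega^i$, $i\in\Z$, be independent and uniformly distributed in $\{0,1\}^n$. The random grid $\calD^\omega$ consists of the cubes
$$
L_0+\omega:=L_0+\sum_{i\colon 2^{-i}<\ell(L_0)}2^{-i}\omega^i,
$$
where $L_0$ runs over the standard dyadic grid. For $k\ge2$ we call $L\in\calD^\omega$ \emph{$k$-good} if $(2^{k-1}+1)L\subset L^{(k)}$.

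\begin{lem}[\cite{GH}]\label{lem:good}
Let $k\ge2$, and let $\tau(L)$ be a Borel function of the centre and side length of a cube $L$. If $\tau\ge0$, or if $\E_\omega\sum_{L\in\calD^\omega}|\tau(L)|<\infty$, then
$$
\E_\omega\sum_{L\in\calD^\omega}\tau(L)=2^n\,\E_\omega\sum_{\substack{L\in\calD^\omega\\ L\ k\textup{-good}}}\tau(L).
$$
\end{lem}
\begin{proof}
Fix $L_0=2^{-j}([0,1)^n+q)$ with $q\in\Z^n$. The cube $L=L_0+\omega$ is determined by $(\omega^i)_{i>j}$. Its position within $L^{(k)}$, in units of $2^{-j}$, is the vector $p\in\{0,\dots,2^k-1\}^n$ given by
$$
p\equiv q-\sum_{r=0}^{k-1}2^r\omega^{j-r}\pmod{2^k}.
$$
So $p$ is uniformly distributed and independent of $\tau(L)$. The cube is $k$-good exactly when all coordinates of $p$ lie in $[2^{k-2},3\cdot2^{k-2})$, which has probability $2^{-n}$. Sum over $L_0$.
\end{proof}

\subsection{Testing conditions}
The weak boundedness constant is
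$$
\|T_\vare\|_{\WBP}=\sup_R|R|^{-1}|\langle T_\vare(1_R,1_R),1_R\rangle|,
$$
with the supremum over all cubes. Let $G$ be the kernel of $T_\vare$. If $\phi$ is bounded, supported in a cube $R$ and has integral zero, we put
$$
\langle T_\vare(1,1),\phi\rangle=\iint\Big(\int G(x,y,z)\phi(x)\,dx\Big)dy\,dz.
$$
The inner integral is bounded, and it is $O((|y|+|z|)^{-2n-\alpha})$ at infinity because we may subtract $K(x_R,y,z)$ from the kernel there. Making this subtraction outside $\lambda R\times\lambda R$, for large $\lambda$, gives the formula used in \cite{LMOV}. The norm $\|T_\vare(1,1)\|_{\BMO}$ is the supremum of $|R|^{-1}|\langle T_\vare(1,1),\phi\rangle|$ over all such $R$ and $\phi$ with $|\phi|\le1$. For the adjoints one permutes the variables of $G$.

From now on the hypotheses of Theorem \ref{thm:main} are in force. We write $T=T_\vare^\varphi$, denote its kernel by $H$, and let $\rho=\rho(x,y,z)$ be the diameter of $\{x,y,z\}$. The next lemma collects everything we need to know about $T$.

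\begin{lem}\label{lem:T}
The kernel $H$ is bounded, and the following hold.
\begin{enumerate}
\item[(a)] We have $|H|\lesssim\|K\|_{\CZ}\rho^{-2n}$. Moving one variable by $t\le\rho/2$ changes $H$ by $\lesssim\|K\|_{\CZ}t^\alpha\rho^{-2n-\alpha}$.
\item[(b)] If $I,J,L$ are cubes of equal size in a dyadic grid, then
$$
|\langle T(1_I,1_J),1_L\rangle|\lesssim A|L|.
$$
\item[(c)] There is a locally bounded function $b$ such that
$$
\langle b,h_L\rangle=\iint\Big(\int H(x,y,z)h_L(x)\,dx\Big)dy\,dz
$$
for every cube $L$, and $\int_R|b-\langle b\rangle_R|^2\lesssim B_0^2|R|$ for every cube $R$.
\end{enumerate}
The same is true of $T^{1*}$ and $T^{2*}$, with $B_1$ and $B_2$ in place of $B_0$.
\end{lem}
\begin{proof}
We have $\rho\le|x-y|+|x-z|\le2\rho$. This gives the size bound in (a), and also the boundedness of $H$, which vanishes for $\rho\le\vare/4$. A move by $t\le\rho/2$ leaves the diameter at least $\rho/2$. The kernel $K$ satisfies the difference bound in (a) by its H\"older estimate if $t\le\rho/4$, and by its size estimate otherwise. The cutoff changes by at most $20t/\vare$, and not at all if $\rho\ge2\vare$, hence always by at most $40t/\rho$. This proves (a).

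The two truncations satisfy
\begin{equation}\label{eq:error}
|H-G|\lesssim\|K\|_{\CZ}\,\vare^{-2n}1_{\{\rho\le2\vare\}},
\end{equation}
so the integral of $|H-G|$ over any two of the variables is $\lesssim\|K\|_{\CZ}$. This and weak boundedness give (b) when $I=J=L$. Otherwise we may assume that $I\cap L=\emptyset$, and the size bound gives
\begin{align*}
|\langle T(1_I,1_J),1_L\rangle|
&\lesssim A\int_L\int_I\frac{dy\,dx}{|x-y|^n}\\
&\lesssim A\int_L\Big(1+\log\frac{\ell(L)}{\dist(x,\partial L)}\Big)dx\lesssim A|L|.
\end{align*}

For (c), let $b(x)=\iint[H(x,y,z)-H(0,y,z)]\,dy\,dz$. By (a) and the boundedness of $H$, the integral of the absolute value is locally bounded in $x$. Fubini's theorem gives the stated formula for $\langle b,h_L\rangle$, and likewise for $\langle b,\phi\rangle$ whenever $\phi$ is bounded, supported in a cube $R$ and has integral zero. By \eqref{eq:error} it follows that $|\langle b,\phi\rangle|\lesssim B_0\|\phi\|_\infty|R|$. Take $\phi=(\theta-\langle\theta\rangle_R)1_R$, where $|\theta|=1$ and $\theta\cdot(b-\langle b\rangle_R)\ge0$. We get $\int_R|b-\langle b\rangle_R|\lesssim B_0|R|$ for every cube $R$. The John--Nirenberg inequality \cite{JN}, by which the suprema over cubes of the $L^1$ and $L^2$ mean oscillations are comparable, completes the proof of (c).

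Finally, (a), (b) and \eqref{eq:error} are symmetric in the three variables, so the argument applies to the adjoints. It applies equally if $T_\vare^{m*}$ is taken to mean the truncation of the adjoint kernel, since \eqref{eq:error} holds for that truncation too.
\end{proof}

\section{Shifts and paraproducts}\label{sec:shifts}
Fix a grid $\calD$ and bounded, compactly supported functions $f,g,h$. Put
$$
N=(\|f\|_2\|g\|_\infty+\|f\|_\infty\|g\|_2)\|h\|_2.
$$

\subsection{Cancellative shifts}
A \emph{cancellative shift} $S^{i,j,k}$ is given by
$$
\langle S^{i,j,k}(f,g),h\rangle=\sum_{Q\in\calD}\ \sum_{I^{(i)}=J^{(j)}=L^{(k)}=Q}
c_{I,J,L,Q}\langle f,\tilde h_I\rangle\langle g,\tilde h_J\rangle\langle h,h_L\rangle,
$$
where $(\tilde h_I,\tilde h_J)$ runs over $(h_I,h_J)$, $(h_I^0,h_J)$, $(h_I,h_J^0)$, and
\begin{equation}\label{eq:norm}
|c_{I,J,L,Q}|\le\frac{|I|^{1/2}|J|^{1/2}|L|^{1/2}}{|Q|^2}.
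\end{equation}
If one prefers a single choice of signatures in each shift, this is a sum of fewer than $8^n$ such shifts.

The absolute values of the terms sum to $\lesssim N$. Indeed, fix the signatures, with $\tilde h_I$ cancellative, say. Use $|\langle g,\tilde h_J\rangle|\le\|g\|_\infty|J|^{1/2}$ and the Cauchy--Schwarz inequality in $I$ and $L$ to bound the contribution of $Q$ by
$$
\|g\|_\infty\Big(\sum_{I^{(i)}=Q}|\langle f,h_I\rangle|^2\Big)^{1/2}\Big(\sum_{L^{(k)}=Q}|\langle h,h_L\rangle|^2\Big)^{1/2}.
$$
These quantities sum over $Q$ to at most $\|g\|_\infty\|f\|_2\|h\|_2$.

The products $\tilde h_I\otimes\tilde h_J$ with $\ell(I)=\ell(J)$ are precisely the cancellative Haar functions of the cube $I\times J\subset\R^{2n}$. This is why atoms produce shifts.

\begin{lem}\label{lem:atom}
Let $k\ge0$. Suppose that with each Haar function $h_L$, $L\in\calD$, we associate a function $a_L$ on $\R^{2n}$ such that, with $Q=L^{(k)}$,
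$$
a_L=0\text{ outside }Q\times Q,\qquad\iint a_L=0,\qquad|a_L|\le\frac{|L|^{1/2}}{|Q|^2},
$$
and $a_L$ is constant on products of dyadic cubes of side length $\ell(L)/2$. Then there are cancellative shifts, independent of $f,g,h$, with
$$
\sum_{L\in\calD}\langle a_L,f\otimes g\rangle\langle h,h_L\rangle=\sum_{i=0}^k\langle S^{i,i,k}(f,g),h\rangle.
$$
The absolute values of the terms on the left sum to $\lesssim(k+1)N$.
\end{lem}
\begin{proof}
The function $a_L$ has the finite Haar expansion
$$
a_L=\sum_{i=0}^k\ \sum_{I^{(i)}=J^{(i)}=Q}c_{I,J,L,Q}\,\tilde h_I\otimes\tilde h_J,\qquad
c_{I,J,L,Q}=\langle a_L,\tilde h_I\otimes\tilde h_J\rangle,
$$
and $|c_{I,J,L,Q}|\le\|a_L\|_\infty|I|^{1/2}|J|^{1/2}$ is \eqref{eq:norm}.
\end{proof}

\subsection{Paraproducts}
A \emph{paraproduct} is given by
$$
\langle\Pi(f,g),h\rangle=\sum_{L\in\calD}\beta_L\langle f\rangle_L\langle g\rangle_L\langle h,h_L\rangle,
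$$
where $\sum_{L\subset R}|\beta_L|^2\le|R|$ for all $R\in\calD$. Under this condition the dyadic Carleson embedding theorem (see \cite[Theorem 5.8]{To}) states that $\sum_L|\beta_L|^2|\langle f\rangle_L|^2\lesssim\|f\|_2^2$. By the Cauchy--Schwarz inequality, the absolute values of the terms of a paraproduct therefore also sum to $\lesssim N$.

\section{Proof of Theorem \ref{thm:main}}
In the first three steps the grid $\calD=\calD^\omega$ is fixed.

\subsection*{Step I: telescoping}
Since $H$ is bounded and $E_jf\to f$ in $L^1$, and likewise for $g$ and $h$, the pairing $\langle T(E_jf,E_jg),E_jh\rangle$ tends to $\langle T(f,g),h\rangle$ as $j\to\infty$. As $j\to-\infty$ it tends to zero. Indeed, the supports eventually meet at most $2^n$ cubes of $\calD_j$, and then Lemma \ref{lem:T}(b) gives the bound $\lesssim A2^{2nj}\|f\|_1\|g\|_1\|h\|_1$. Passing from $j$ to $j+1$ one function at a time, we obtain
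\begin{equation}\label{eq:tele}
\begin{split}
\langle T(f,g),h\rangle=\sum_{j\in\Z}\Big[&\langle T(E_{j+1}f,E_{j+1}g),D_jh\rangle\\
&+\langle T^{1*}(E_jh,E_{j+1}g),D_jf\rangle\\
&+\langle T^{2*}(E_jf,E_jh),D_jg\rangle\Big].
\end{split}
\end{equation}
Lemma \ref{lem:T} covers the adjoints, so it suffices to treat
$$
\Sigma(\omega)=\sum_{j\in\Z}\langle T(E_{j+s}f,E_{j+t}g),D_jh\rangle
$$
for fixed $s,t\in\{0,1\}$. We will see that this series converges absolutely for almost every $\omega$.

\subsection*{Step II: the molecule}
Let $L\in\calD_j$. Define $\Phi_L$ by averaging the function
$$
\psi_L(y,z)=\int H(x,y,z)h_L(x)\,dx
$$
over each set $I\times J$ with $I\in\calD_{j+s}$ and $J\in\calD_{j+t}$. Then
\begin{equation}\label{eq:Phi}
\langle T(E_{j+s}f,E_{j+t}g),D_jh\rangle=\sum_{L\in\calD_j}\langle\Phi_L,f\otimes g\rangle\langle h,h_L\rangle.
\end{equation}
For $k\ge2$ put
$$
W_k=(2^{k-1}+1)L\times(2^{k-1}+1)L,\qquad\mu_k=A\,2^{-(2n+\alpha)k}|L|^{-3/2}.
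$$
We claim that
\begin{equation}\label{eq:mol}
|\Phi_L|\lesssim\mu_2\ \text{ on }\R^{2n},\qquad|\Phi_L|\lesssim\mu_k\ \text{ on }W_k^c.
\end{equation}
The first bound follows by writing $h_L$ as a sum over the children of $L$. By Lemma \ref{lem:T}(b), the average of $\psi_L$ over any product of two cubes of $\calD_{j+1}$ is then $\lesssim A|L|^{-3/2}$.

For the second bound, note that $\rho(x_L,y,z)\ge2^{k-2}\ell(L)$ when $(y,z)\notin W_k$. Subtracting $H(x_L,y,z)$ from the kernel and using Lemma \ref{lem:T}(a), we get
$$
|\psi_L(y,z)|\lesssim A|L|^{1/2}\frac{\ell(L)^\alpha}{(2^k\ell(L))^{2n+\alpha}}=\mu_k.
$$
This bound survives the averaging, because $W_k^c$ is a union of products of cubes of $\calD_j$.

Since $\mu_k|W_k|\sim A2^{-\alpha k}|L|^{1/2}$, summing over annuli gives
\begin{equation}\label{eq:tail}
\iint_{W_k^c}|\Phi_L|\lesssim\sum_{r\ge k}\mu_r|W_{r+1}|\lesssim\mu_k|W_k|.
\end{equation}
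Moreover, $\iint\Phi_L=\iint\psi_L=\langle b,h_L\rangle$ by Lemma \ref{lem:T}(c).

\subsection*{Step III: the atoms}
We spread the whole mass of $\Phi_L$ evenly over $L\times L$, and for $k\ge2$ we spread the mass lying outside $W_k$ evenly over $W_k$:
$$
u_1=\frac{1_{L\times L}}{|L|^2}\iint\Phi_L,\qquad
u_k=1_{W_k}\Big(\Phi_L+\frac1{|W_k|}\iint_{W_k^c}\Phi_L\Big).
$$
All these functions have the same integral, and $u_k\to\Phi_L$ in $L^1$. Thus
$$
a_{L,k}:=u_k-u_{k-1},\qquad k\ge2,
$$
has integral zero, vanishes outside $W_k$, and is constant on products of cubes of $\calD_{j+1}$. It also satisfies
\begin{equation}\label{eq:size}
|a_{L,k}|\lesssim\mu_k=A\,2^{-\alpha k}\frac{|L|^{1/2}}{|L^{(k)}|^2}.
\end{equation}
For $k\ge3$ this holds because $a_{L,k}$ consists of $1_{W_k\setminus W_{k-1}}\Phi_L$ and two tail terms, which are controlled by \eqref{eq:mol} and \eqref{eq:tail}. For $k=2$ the same two estimates bound $u_1$ and $u_2$ separately by $\lesssim\mu_2$.

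Now pair the identity $\Phi_L=u_1+\sum_{k\ge2}a_{L,k}$ with $f\otimes g$. Writing $\tau_k(L)=\langle a_{L,k},f\otimes g\rangle\langle h,h_L\rangle$, we find
\begin{equation}\label{eq:split}
\langle\Phi_L,f\otimes g\rangle\langle h,h_L\rangle
=\langle b,h_L\rangle\langle f\rangle_L\langle g\rangle_L\langle h,h_L\rangle+\sum_{k\ge2}\tau_k(L).
\end{equation}

\subsection*{Step IV: averaging}
The cube $L$ determines the generations $\calD_j$ and $\calD_{j+1}$, and nothing else about the grid was used to construct $a_{L,k}$. Hence, for each signature, $\tau_k(L)$ is a Borel function of the centre and side length of $L$, and Lemma \ref{lem:good} applies to it.

If $L$ is $k$-good, then $W_k\subset L^{(k)}\times L^{(k)}$. By \eqref{eq:size}, for a large enough $C=C(n,\alpha)$ the functions
$$
a_L=\frac{2^n\,1_{\{L\text{ is }k\text{-good}\}}}{CA\,2^{-\alpha k}}\,a_{L,k}
$$
satisfy the hypotheses of Lemma \ref{lem:atom}. Let $S^{i,i,k}_\omega$ be the resulting shifts, and put $S^{i,i,k}_\omega=0$ for $k<2$. Lemmas \ref{lem:good} and \ref{lem:atom} first give
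\begin{equation}\label{eq:abs}
\E_\omega\sum_{k\ge2}\sum_{L\in\calD^\omega}|\tau_k(L)|\lesssim AN\sum_{k\ge2}(k+1)2^{-\alpha k}<\infty,
\end{equation}
and then, without the absolute values,
\begin{equation}\label{eq:shifts}
\E_\omega\sum_{k\ge2}\sum_{L\in\calD^\omega}\tau_k(L)
=CA\,\E_\omega\sum_{k=0}^\infty\sum_{i=0}^k2^{-\alpha k}\langle S^{i,i,k}_\omega(f,g),h\rangle.
\end{equation}

\subsection*{Synthesis}
By Bessel's inequality and Lemma \ref{lem:T}(c),
$$
\sum_{L\subset R}|\langle b,h_L\rangle|^2\le\int_R|b-\langle b\rangle_R|^2\lesssim B_0^2|R|,\qquad R\in\calD^\omega.
$$
So, provided that $C$ was chosen large enough, the numbers $\beta_L=\langle b,h_L\rangle/(CB_0)$ define a paraproduct $\Pi_\omega$. Insert \eqref{eq:split} into \eqref{eq:Phi} and sum over $j$. By \eqref{eq:abs} and the bound for paraproducts, the sum of the absolute values of all the terms has finite expectation. In particular, $\Sigma(\omega)$ converges absolutely almost surely, and \eqref{eq:shifts} yields
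$$
\E_\omega\Sigma(\omega)=CB_0\,\E_\omega\langle\Pi_\omega(f,g),h\rangle
+CA\,\E_\omega\sum_{k=0}^\infty\sum_{i=0}^k2^{-\alpha k}\langle S^{i,i,k}_\omega(f,g),h\rangle.
$$
Take the expectation of \eqref{eq:tele} and apply this formula to its three terms: to $T$ with $(s,t)=(1,1)$, to $T^{1*}$ with $(s,t)=(0,1)$, and to $T^{2*}$ with $(s,t)=(0,0)$. In the last two cases $h$ changes places with $f$ and with $g$, respectively, which produces the adjoints of the model operators, and $B_0$ is replaced by $B_1$ and $B_2$. This proves Theorem \ref{thm:main}. \qed

\end{document}
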